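# Functional Lower Bounds in Algebraic Proofs via Diagonal Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hakoniemi, Limaye and Tzameret [HLT24] state three size lower bounds for fragments of the Ideal Proof System (IPS). We give shorter proofs based on one observation: after a Boolean restriction, the relevant coefficient matrix is diagonal.

- **Symmetric instances.** Counting the roots of a univariate polynomial gives the degree bound and the exponential bound against read-once branching programs. The permitted degree of the instance grows from polylogarithmic to $(1-\varepsilon)n$.
- **Vector invariant instances.** Both instances restrict to set disjointness. This gives the bounds over finite fields at full strength, for the original instances.
- **Constant depth.** We give a self-contained proof of the stated bound for individual degree $\delta=1$. We do **not** prove it for $\delta\ge2$. In that range we show that the proof in [HLT24] relies on a false inequality, and we explain why the error is not merely local.

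## 1 Introduction

This paper revisits the size lower bounds of [HLT24], which are the main results of that work. We keep the hard instances and replace the arguments.

### 1.1 Algebraic Proofs and Earlier Work

In the IPS of Grochow and Pitassi [GP18], a refutation is a Nullstellensatz certificate measured by its algebraic circuit size. Restricting the circuit gives fragments of IPS. Three of them concern us: read-once oblivious algebraic branching programs (roABPs), multilinear formulas, and circuits of small product-depth.

**Subset sum.** Forbes, Shpilka, Tzameret and Wigderson [FSTW21] proved lower bounds for the first two fragments using lifted subset-sum instances. Govindasamy, Hakoniemi and Tzameret [GHT22] treated multilinear constant-depth refutations, building on Limaye, Srinivasan and Tavenas [LST21].

**Other instances and fields.** The paper [HLT24] introduced general symmetric instances and vector invariant instances, the latter also over finite fields. Further bounds in positive characteristic appear in [BLRS25, EGLT25]. The closest earlier simplification is by Elbaz, Govindasamy, Lu and Tzameret [EGLT25]. They shorten the finite-field roABP argument by changing the instance, while following the strategy of [HLT24].

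### 1.2 The Functional Lower Bound Method

Say that $g$ *inverts* $f$ if $gf=1$ at every Boolean point. An $\mathrm{IPS}_{\mathrm{LIN}'}$ refutation of $f(\bar x)=0$ is a circuit $C(\bar x,y,\bar w)$, of degree at most one in $y$, such that
$$C(\bar x,0,\bar 0)=0\qquad\text{and}\qquad C(\bar x,f,\bar x^2-\bar x)=1.$$
For a multilinear formula the condition on $y$ is automatic.

Such a circuit satisfies $C(\bar x,y,\bar0)=y\,g(\bar x)$, so $g=C(\bar x,1,\bar0)$ inverts $f$. All three circuit classes are closed under substituting constants. Hence a lower bound for all polynomials inverting $f$ is a lower bound for refutations. This reduction is due to [FSTW21], and we state our theorems in terms of it.

### 1.3 Results and Techniques

**Symmetric instances.** Write a symmetric polynomial in $n$ variables as $f=\Phi(e_1,\dots,e_n)$, where $e_k$ is the $k$th elementary symmetric polynomial. Its lifting is
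$$f^\star(\bar z,\bar x)=\Phi(e_1(\bar w),\dots,e_n(\bar w)),\qquad \bar w=(z_{ij}x_ix_j)_{1\le i<j\le 2n}.$$
The shift $\beta$ of [HLT24] is absorbed into $f$.

**Theorem 1.** *Let $\mathbb F$ have characteristic $0$ or greater than $n$. Let $f$ be symmetric of degree $d\le n$, nonconstant on $\{0,1\}^n$, and without Boolean roots. Put $W=\binom{n}{\lfloor (n-d)/2\rfloor}$.*

1. *Every polynomial inverting $f$ has degree at least $n-d+1$. Thus Nullstellensatz refutations of $f$ have degree at least $n+1$.*
2. *Every roABP that inverts $f(x_1y_1,\dots,x_ny_n)$ and reads $\bar x$ before $\bar y$ has width at least $W$.*
3. *Every roABP that inverts $f^\star$, in any variable order, has width at least $W$.*

Here $W=2^{n-o(n)}$ for $d=o(n)$, and $W=2^{\Omega(n)}$ for $d\le(1-\varepsilon)n$. In [HLT24], part 2 needs $d=\log^{O(1)}n$ and part 3 needs $d=O(\log n)$. Nonconstancy is implicit there and is necessary, since $1$ inverts $1+\sum_i(x_i^2-x_i)$.

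The proof uses no monomial orders or leading-monomial counts. It is an application of standard symmetrisation [MP69]. The case $d=1$ is in [FSTW21].

**Vector invariant instances.** For $\beta\notin\{-1,0,1\}$ let
$$Q=\prod_{i=1}^n(x_{2i-1}y_{2i}-y_{2i-1}x_{2i})-\beta,$$
$$P=\prod_{1\le i<j<k<\ell\le4n}\bigl(1-z_{ijk\ell}+z_{ijk\ell}(u_iu_\ell-u_ju_k)\bigr)-\beta .$$
At Boolean points every factor lies in $\{-1,0,1\}$, so neither polynomial has a Boolean root.

**Theorem 2.** *The following hold over every field containing such a $\beta$.*

1. *Every polynomial inverting $Q$ has degree at least $2n$. Every roABP that inverts $Q$ and reads $\bar x$ before $\bar y$ has width at least $2^n$.*
2. *Every roABP that inverts $P$, in any order, has width at least $2^{2n-1}$.*
3. *Every multilinear formula inverting $P$ has size $n^{\Omega(\log n)}$. If its product-depth is $\Delta=o(\log n/\log\log n)$, it has size $n^{\Omega((n/\log n)^{1/\Delta}/\Delta^2)}$.*

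The proof needs neither invariance nor a description of the degree-$2n$ slice of the inverse. We use the fact that a two-valued polynomial has an inverse that is affine in it, as do Behera, Hansen, Limaye and Srinivasan [BHLS26]; compare also [EGLT25]. Our contribution is that $P$ and $Q$ themselves restrict to a two-valued instance of full rank.

Part 3 uses the multilinear formula bound of Raz and Yehudayoff, as [HLT24] does. It is the only external result used in the proofs of Theorems 1–3.

**Constant-depth refutations.** Logarithms are to base two.

**Theorem 3.** *Let $\mathbb F$ have characteristic $0$ or greater than $\log n$. Suppose that $g(\bar x,\bar z)$ is multilinear in $\bar x$ and inverts*
$$\sum_{i,j,k,\ell\in[n]}z_{ijk\ell}x_ix_jx_kx_\ell-\beta .$$
*Then every circuit of product-depth $\Delta\ge1$ for $g$ has size $n^{\Omega((\log n)^{2^{1-2\Delta}}/\Delta)}$.*

This proof streamlines known ideas. The knapsack instance is from [GHT22]. Relative rank and depth-doubling set-multilinearisation are from [LST21], and our exponential formula is a form of the Newton identities used there and in [SW01]. The ratio of block lengths is adapted from Amireddy, Garg, Kayal, Saha and Thankey [AGKST23]. Better exponents for this method are known [BDS24].

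**Where we fall short.** The full version of [HLT24] states Theorem 3 for every individual degree $\delta$, with the exponent divided by $\delta^2$. We prove only $\delta=1$, the case treated in the conference version. Section 6.4 shows that the argument given for $\delta\ge2$ is invalid. We neither prove nor refute that statement.

**Organisation.** Section 3 proves the degree bounds, and Sections 4–6 prove the size bounds. The barrier theorem of [HLT24, §7] already has a short proof and is not revisited.

## 2 Preliminaries

Every function on the Boolean cube is represented by a unique multilinear polynomial. For a polynomial $g$ we call this representative $\mathrm{ml}(g)$; its degree is at most $\deg g$. If the function does not depend on some variable, that variable does not occur in $\mathrm{ml}(g)$. We write $\bar x^S=\prod_{i\in S}x_i$.

The *coefficient matrix* of a multilinear polynomial in $(\bar v,\bar w)$ has the coefficient of $\bar v^S\bar w^T$ in position $(S,T)$.

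An *roABP of width $r$* computes an entry of a product of $r\times r$ matrices. There is one matrix for each variable, in some order, and its entries are univariate polynomials in that variable. The size of an roABP is at least its width. The size of a circuit is its number of nodes, and sum gates compute linear combinations.

**Fact 4** (cf. [Nis91]). *Suppose $g(\bar v,\bar w,\bar z)$ has an roABP of width $r$ that reads $\bar v$ before $\bar w$. Then, for every assignment $\bar a$ to $\bar z$, the coefficient matrix of $\mathrm{ml}(g(\bar v,\bar w,\bar a))$ has rank at most $r$.*

*Proof.* Cutting the matrix product after the last $\bar v$-variable gives $g(\bar v,\bar w,\bar a)=\sum_{i\le r}A_i(\bar v)B_i(\bar w)$. Its multilinearisation is $\sum_{i\le r}\mathrm{ml}(A_i)\,\mathrm{ml}(B_i)$, and each term has rank at most one. ∎

**Theorem 5** ([Raz09, RY09], in the form used in [FSTW21]). *Let $G(x_1,\dots,x_{2m},\bar z)$ be multilinear. Suppose that for every partition of the $x$-variables into two halves, the coefficient matrix has rank $2^m$ over $\mathbb F(\bar z)$. Then multilinear formulas for $G$ have size $m^{\Omega(\log m)}$. Those of product-depth $\Delta=o(\log m/\log\log m)$ have size $m^{\Omega((m/\log m)^{1/\Delta}/\Delta^2)}$.*

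## 3 Degree Lower Bounds

### 3.1 Symmetric Instances

Let $f$ be as in Theorem 1. The multilinear polynomial inverting $f$ is symmetric by uniqueness, so it has the form $\sum_{k=0}^n c_ke_k$.

**Lemma 6.** *For every $m$ with $d\le m\le n$, there is a $k$ with $m-d<k\le m$ and $c_k\ne0$.*

*Proof.* At a Boolean point of weight $t$ we have $e_k=\binom tk$, which is a polynomial of degree $k$ in $t$. Since $\mathrm{ml}(f)$ is a linear combination of $e_0,\dots,e_d$, the value of $f$ at such a point is $p(t)$, where $1\le\deg p\le d$.

Put $r(t)=\sum_{k\le m}c_k\binom tk$. The omitted terms vanish at $t=0,\dots,m$, so $pr-1$ has these $m+1$ distinct roots. It is not the zero polynomial, because $p$ is nonconstant. Therefore $\deg r\ge m+1-d$. ∎

Taking $m=n$ proves Theorem 1(1).

### 3.2 Vector Invariant Instances

Let $D_m=\prod_{i=1}^m(1-v_iw_i)$, the indicator of set disjointness.

**Lemma 7.** *If $\beta\notin\{0,1\}$, the multilinear polynomial inverting $D_m-\beta$ has degree $2m$, and its coefficient matrix is diagonal and invertible.*

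*Proof.* On the cube $D_m$ takes only the values $0$ and $1$. The inverse is therefore
$$-\frac1\beta+\frac{D_m}{\beta(1-\beta)}=\frac1{1-\beta}+\frac1{\beta(1-\beta)}\sum_{\emptyset\ne S\subseteq[m]}(-1)^{|S|}\,\bar v^S\bar w^S.\qquad∎$$

Set $x_{2i-1}=y_{2i}=1$ for all $i$. Then $Q$ becomes
$$\prod_{i=1}^n(1-x_{2i}y_{2i-1})-\beta,\tag{1}$$
a copy of $D_n-\beta$. This proves the degree bound in Theorem 2(1).

## 4 Lifting Degree to Size I: Symmetric Instances

*Proof of Theorem 1(2).* The multilinear polynomial inverting $f(x_1y_1,\dots,x_ny_n)$ is
$$\sum_k c_k\,e_k(x_1y_1,\dots,x_ny_n)=\sum_{S\subseteq[n]}c_{|S|}\,\bar x^S\bar y^S .$$
Its coefficient matrix is diagonal. Lemma 6 with $m=\lceil(n+d)/2\rceil$ gives $c_k\neq0$ for some $k$ with $n-m\le k\le m$. So the rank is at least $\binom nk\ge\binom n{n-m}=W$, and Fact 4 applies. ∎

*Proof of Theorem 1(3).* We use the restriction of [FSTW21]. Let $v_1,\dots,v_n$ be the first $n$ of the $x$-variables to be read, and let $w_1,\dots,w_n$ be the others. Set $z_{ij}=1$ if $\{x_i,x_j\}$ is one of the pairs $\{v_k,w_k\}$, and $z_{ij}=0$ otherwise. Then $f^\star$ becomes $f(v_1w_1,\dots,v_nw_n)$, and part 2 applies. ∎

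## 5 Lifting Degree to Size II: Vector Invariant Instances

*Proof of Theorem 2.* The width bound in part 1 follows from (1), Lemma 7 and Fact 4.

For $P$, set $u_1=u_{4n}=1$ and put $m=2n-1$. Take any partition of the other $2m$ variables of $\bar u$ into halves $\bar v,\bar w$. Set $z_{1,j,k,4n}=1$ whenever $\{u_j,u_k\}$ is one of the pairs $\{v_i,w_i\}$, and set all other $z$-variables to $0$.

Each selected factor becomes $1-v_iw_i$, and every other factor becomes $1$. So $P$ becomes $D_m-\beta$, whose inverse has rank $2^m$ by Lemma 7.

For part 2, let $\bar v$ be the half that is read first and apply Fact 4.

For part 3, let $g$ be multilinear and invert $P$, and set $u_1=u_{4n}=1$ in $g$. For every balanced partition, the determinant of the coefficient matrix is a polynomial in $\bar z$ that is nonzero at the assignment above. Hence Theorem 5 applies. ∎

This gives the full rank that Theorem 5 requires. The bound obtained in [HLT24, §5.2], rank $2^n$ on $4n$ variables, is only the square root of full rank.

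## 6 Lifting Degree to Size III: Constant-Depth Refutations

Let $g$ be as in Theorem 3, computed by a circuit of size $s$ and product-depth $\Delta$. Put
$$E=2^{2\Delta-1},\qquad \tau=\Bigl\lfloor\tfrac12(\log n)^{1/E}\Bigr\rfloor,\qquad h=\Bigl\lfloor\tfrac13\log n\Bigr\rfloor .$$
We must show that $s\ge n^{\Omega((\tau+1)/\Delta)}$. Since $g$ depends on every $x_i$, we have $s\ge n$. So we may assume that $\tau$, and hence $n$, exceeds a large absolute constant.

Define
$$A_j=\tau^{2^j-1}\quad(j\ge0),\qquad B_j=\tau A_{j-1}=A_j/A_{j-1}\quad(j\ge1),$$
$$\alpha=\sum_{j=0}^{2\Delta-1}\frac1{A_j},\qquad q=B_{2\Delta}=\tau^E,\qquad d=q+\alpha q .$$
Then $1\le\alpha\le3/2$, the number $\alpha q$ is an integer, and $d\le3\tau^E\le3\cdot2^{-E}\log n\le\log n$.

### 6.1 The Knapsack Instance and Its Inverse

Let $L=\alpha qh$. Cut $[L]$ into intervals in two ways:

- into $q$ intervals $I$, with right endpoints $\lfloor i\alpha h\rfloor$ for $i\in[q]$;
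- into $\alpha q$ intervals $J$ of length $h$.

Each $I$ has length in $[h,2h]$ and within $1$ of $\alpha h$. Thus each $I$ meets at most three $J$'s, and each $J$ meets at most two $I$'s.

Give each $I$ a *block* of variables $\{x_{I,\sigma}:\sigma\in\{0,1\}^I\}$, and each $J$ a block $\{y_{J,\rho}:\rho\in\{0,1\}^J\}$. There are $d$ blocks and at most $d\,2^{2h}\le n$ variables, which we identify with some of $x_1,\dots,x_n$. Let
$$t_I=\sum_{\sigma\in\{0,1\}^I}x_{I,\sigma}\prod_{J:\,J\cap I\ne\emptyset}\ \sum_{\rho:\ \rho=\sigma\text{ on }I\cap J}y_{J,\rho},\qquad \mathrm{ks}=\sum_It_I .$$

This is a sum of distinct multilinear monomials of degree at most four. For each of them, set to $1$ one $z_{ijk\ell}$ that lists its variables, with repetitions if needed. Set all other $z$-variables and all unused $x$-variables to $0$. Then $g$ becomes the multilinear polynomial $G$ inverting $\mathrm{ks}-\beta$.

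Let $S$ be a nonempty set of blocks. An *$S$-polynomial* is a linear combination of products of exactly one variable from each block of $S$. For any polynomial or power series $F$, let $F_S$ be its part of this form. The *matrix* of an $S$-polynomial lists its coefficients, with rows indexed by the $x$-parts of these products and columns by their $y$-parts.

**Lemma 8.** *If $S$ is the set of all blocks, the matrix of $G_S$ is a nonzero multiple of the identity.*

*Proof.* Rows and columns are indexed by strings $\sigma,\rho\in\{0,1\}^L$. The entry $(\sigma,\rho)$ is the coefficient of $\prod_Ix_I\prod_Jy_J$, where $x_I=x_{I,\sigma|_I}$ and $y_J=y_{J,\rho|_J}$. Set all other variables to $0$. This preserves that coefficient and turns $\mathrm{ks}$ into
$$\sum_{I:\ \sigma|_I=\rho|_I}x_I\prod_{J:\,J\cap I\neq\emptyset}y_J .$$

If $\sigma\ne\rho$, some $x_I$ is absent. It is then absent from the inverse too, and the entry is $0$. (Vanishing statements of this kind also appear in [CGMS25].)

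If $\sigma=\rho$, let $\gamma(\bar y)$ be the coefficient of $\prod_Ix_I$ in the inverse. At a Boolean $\bar y$ with a zero coordinate, some $x_I$ disappears, so $\gamma(\bar y)=0$. At $\bar y=\bar1$, the value of $\gamma$ is the top coefficient $c$ of the inverse of $\sum_Ix_I-\beta$. Lemma 6, for a linear instance in $q$ variables, gives $c\ne0$. Hence $\gamma=c\prod_Jy_J$, and the entry is $c$. ∎

### 6.2 Small Circuits Have Small Relative Rank

The *relative rank* $\mu(F)$ of an $S$-polynomial is the rank of its matrix divided by the square root of the number of entries. It is at most $1$, it is subadditive, and it is multiplicative for polynomials on disjoint sets of blocks.

If $S$ has $a$ blocks of $x$-variables and $b$ blocks of $y$-variables, put $\iota(S)=|a\alpha-b|$. The logarithms of the two dimensions of the matrix differ by at least $h\,\iota(S)-|S|$. Therefore
$$\mu(F)\le2^{(|S|-h\,\iota(S))/2}.\tag{2}$$

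**Lemma 9.** *Let $0\le j<2\Delta$. Suppose that $|S|=1$ if $j=0$, and that $|S|<B_j/3$ if $j\ge1$. Then $\iota(S)\ge|S|/(4A_j)$.*

*Proof.* For $j=0$ we have $\iota(S)\ge1$. Let $j\ge1$. If $b\ge3a$, then $\iota(S)\ge b-2a\ge b/3\ge|S|/4$.

Otherwise $a>|S|/4$, and it suffices to show $\iota(S)\ge a/A_j$. Write $\alpha=\alpha'+\eta$, where $\alpha'=\sum_{i<j}1/A_i$. Then $\alpha'$ is an integer multiple of $1/A_{j-1}$, and $1/A_j\le\eta\le2/A_j$. If $a\alpha'=b$, then $\iota(S)=a\eta\ge a/A_j$. If not, then
$$\iota(S)\ge\frac1{A_{j-1}}-\frac{2a}{A_j}=\frac{B_j-2a}{A_j}\ge\frac a{A_j}.\qquad∎$$

Put $K=s\,d^d$. An $S$-polynomial has *height $0$* if it is zero or $|S|=1$. It has *height $j\ge1$* if it is a linear combination of at most $K$ products $\prod_{T\in\pi}F^{(T)}$, where $\pi$ is a partition of $S$ and each $F^{(T)}$ is a $T$-polynomial of height $j-1$. The partition may vary between products and may be trivial. In particular, height $j-1$ implies height $j$.

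**Lemma 10.** *Let $1\le j\le2\Delta$ and $|S|\ge B_j/3$. Every $S$-polynomial of height $j$ has relative rank at most $K^j\,2^{d/2-h\tau/24}$.*

*Proof.* We use induction on $j$. It suffices to bound each nonzero product by $K^{j-1}2^{d/2-h\tau/24}$.

If $j\ge2$ and some part has size at least $B_{j-1}/3$, apply the induction hypothesis to that factor and $\mu\le1$ to the others.

Otherwise Lemma 9, with index $j-1$, applies to every part. (For $j=1$ all parts are singletons.) Thus
$$\sum_{T\in\pi}\iota(T)\ge\frac{|S|}{4A_{j-1}}\ge\frac\tau{12},$$
and multiplying the bounds (2) finishes the proof. ∎

We now make a small change to the circuit for $G$. Give every node $v$ a fresh indeterminate $\epsilon_v$, and add $\epsilon_v$ to the value of $v$ whenever it enters a product gate. Over the field $\mathbb F(\bar\epsilon)$, every factor of every product now has a nonzero constant term. Setting $\bar\epsilon=0$ recovers $G$, so the rank in Lemma 8 remains full.

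**Lemma 11.** *If a node of the modified circuit has product-depth at most $j$ and computes $F$, then every $F_S$ has height $2j$.*

*Proof.* We use induction on $j$, and may assume $|S|\ge2$. For $j=0$, $F$ is affine and $F_S=0$.

For $j\ge1$, $F$ is an affine form plus a linear combination of at most $s$ product gates. Up to a scalar, each of these gates computes
$$\prod_i(1+R_i)^{m_i}=\exp\Lambda,\qquad\text{where }\Lambda=\sum_im_i\log(1+R_i).$$
Here $i$ ranges over the at most $s$ distinct inputs of the gate, $m_i$ is a multiplicity, and $R_i$ has no constant term. We work modulo terms of degree greater than $d$, where the identity is valid in the permitted characteristics. By induction, every $(R_i)_U$ has height $2j-2$.

Expanding the two series gives
$$\Lambda_T=\sum_im_i\sum_{\pi\vdash T}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{U\in\pi}(R_i)_U,\qquad(\exp\Lambda)_S=\sum_{\pi\vdash S}\ \prod_{T\in\pi}\Lambda_T,$$
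where $\pi$ ranges over set partitions. A set of at most $d$ blocks has at most $d^d$ partitions. So each $\Lambda_T$ has height $2j-1$. Summing the second formula over the product gates shows that $F_S$ has height $2j$. ∎

### 6.3 Proof of Theorem 3

Let $S$ be the set of all blocks, so $|S|=d\ge B_{2\Delta}$. By Lemma 8, the $S$-part of the output has relative rank $1$. By Lemma 11, it has height $2\Delta$. Lemma 10 then gives
$$2\Delta\log s\ \ge\ \frac{h\tau}{24}-\frac d2-2\Delta\,d\log d .$$

We have $2\Delta\le E$, $\ d\le3\cdot2^{-E}\log n$, and $\log d\le2E\log\tau$. Also $E^2\le2^E$, because $E\in\{2,8,32,\dots\}$. Hence $2\Delta\,d\log d\le6\log\tau\log n$. Using $h\ge\frac14\log n$ and $d\le\log n$, we obtain
$$2\Delta\log s\ge\Bigl(\frac\tau{96}-\frac12-6\log\tau\Bigr)\log n=\Omega(\tau\log n).\qquad∎$$

### 6.4 Individual Degree Two and Above

We now explain why the argument in [HLT24] does not cover $\delta\ge2$.

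**A false inequality.** Let $Q_1,\dots,Q_t$ be homogeneous polynomials in $n$ variables, of degrees $d_1,\dots,d_t$. Suppose their total degree $d'$ lies in $[d,\delta d]$, let $k<d$, and put
$$R=\tfrac12\sum_i\mathrm{dist}(kd_i/d',\mathbb Z).$$
Take $n_0=n$ in the corollary that closes [HLT24, §6.1.1]. It then asserts that the order-$k$ partial derivatives of $Q_1\cdots Q_t$ span a space of dimension at most
$$2^t\delta^2d^2\cdot\max\ M(n,k_0)\,M_{\le}(n,\ell_0).$$
The maximum is over integers $k_0,\ell_0\ge0$ with $k_0+\frac{k}{d-k}\ell_0\le k-R/\delta$. The quantities $M(n,i)$ and $M_\le(n,i)$ count monomials of degree exactly $i$ and at most $i$.

Take $k=1$, $d=\delta=2$, and the product
$$(x_1y_1+\dots+x_Ny_N)\cdot u\cdot u .$$
Then $R=1/2$, which forces $k_0=\ell_0=0$, so the asserted bound is $128$. But the $2N+1$ first partial derivatives are linearly independent. The assertion therefore fails for $N\ge64$.

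The error is in the displayed calculation preceding that corollary. One step there replaces $d|\kappa_i|-kd'_i$ by $\delta d|\kappa_i|-kd'_i$.

**Why a local correction cannot suffice.** The lower bound on the measure in [HLT24, §6.3] uses the values of the inverse only at Boolean points where each $y$-block contains at most one $1$. Those values are easy to compute.

**Proposition 12.** *There is a polynomial of individual degree at most $2$, with a circuit of product-depth $2$ and size $n^{O(1)}$, that equals $1/(\mathrm{ks}-\beta)$ at all such points.*

*Proof.* At such a point each $t_I$ equals $0$ or a single $x_{I,\sigma}$, so it is Boolean. Let $\sum_kc_ke_k$ invert $\sum_{i\le q}x_i-\beta$. Then $\sum_kc_k\,e_k((t_I)_I)$ has the required values.

Each $t_I$ is multilinear and each variable occurs in at most two of them, so the individual degree is at most $2$. Each $t_I$ has at most $n^4$ monomials. By Ben-Or's interpolation (see [SW01]), the whole polynomial is a linear combination of $q+1$ products $\prod_I(1+\lambda t_I)$. ∎

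The same construction applies to the knapsack polynomial of [HLT24], where each $y$-interval also meets at most two $x$-intervals. So no argument using only those values can give a superpolynomial bound for $\delta=2$ and $\Delta\ge2$.

## 7 Conclusion

The symmetric and vector invariant lower bounds of [HLT24] follow from Lemmas 6 and 7 and a choice of restriction. The multilinear constant-depth bound follows from Lemma 6 and a relative rank estimate. It remains to decide whether the constant-depth bound holds for individual degree two. By Proposition 12, a proof would have to use more of the Boolean cube or a different restriction of the instance.
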